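\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DI}{\mathcal{D}_{I}}
\newcommand{\VI}{\mathcal{V}_{I}}
\newcommand{\la}{\lambda(\alpha)}
\newcommand{\UIZ}{U(I)_{\mathbb{Z}}}
\newcommand{\GId}{\Gamma(I)'}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Siegel operators as pullbacks]{Siegel operators as pullbacks of differential forms}
\author{Claude}
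\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem relating the Siegel operator of a holomorphic differential form
on a Siegel modular variety to the form it induces on the boundary Kuga variety.
The translations that define the Siegel operator converge, as maps to a toroidal compactification,
to a submersion onto a boundary stratum.
The Siegel operator is therefore the pullback by this submersion,
and the Leray level can be read off from a single monomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $g>1$, and let $X$ be the quotient of the genus $g$ Siegel upper half space $\D$
by a neat arithmetic group $\G\subset\Sp(2g,\Q)$.
We fix an integer $0<\alpha<g$ and consider a holomorphic form $\omega$ on $X$ of degree
\[
k=g(g+1)/2-\alpha(\alpha+1)/2 .
\]
Weissauer \cite{We1} showed that $\omega$ is a vector-valued modular form of weight
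$\la=((g+1)^{g-\alpha},(g-\alpha)^{\alpha})$, so the Siegel operators can be applied to it.
Freitag and Pommerening \cite{FP} showed that $\omega$ is holomorphic on smooth compactifications of $X$,
so it can also be restricted to the boundary.
The relation between these two operations was determined by Ma \cite{Ma}.
In this paper we give a simpler proof of his result.

To state it, let $X^{\Sigma}$ be a smooth projective toroidal compactification with simple normal crossing boundary,
and $\pi\colon X^{\Sigma}\to X^{\ast}$ its map to the Satake compactification.
An isotropic subspace $I\subset\Q^{2g}$ of dimension $r>0$ determines a cusp $X_I\subset X^{\ast}$.
The irreducible components of $\pi^{-1}(X_I)$ are attached to certain cones $\sigma$ and come with maps
\[
\overline{\Delta([\sigma])}^{I}\stackrel{\pi_{\sigma}}{\longrightarrow}Y_I\stackrel{\pi_I}{\longrightarrow}X_I' .
\]
Here $\pi_\sigma$ is a toric fibration, and $\pi_I$ is a smooth abelian fibration over a finite cover $X_I'$ of $X_I$.
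The holomorphic Leray filtration is
$L^{j}\Omega^k_{Y_I}=\pi_I^{\ast}\Omega^j_{X_I'}\wedge\Omega^{k-j}_{Y_I}$.
For $r\le\alpha$, the Siegel operator $\Phi_I$ sends $\omega$ to a section of
the automorphic vector bundle $\E_{\la'}$ on $X_I'$, where
$\la'=((g+1)^{g-\alpha},(g-\alpha)^{\alpha-r})$.

\begin{theorem}[{Ma \cite[Theorem 1.1]{Ma}}]\label{thm: main}
Suppose $r\le\alpha<g$, and set $l=k-r(g-\alpha)$.
Then $\pi_I^{\ast}\E_{\la'}$ can be embedded in $L^l\Omega^k_{Y_I}$ as a sub vector bundle,
independently of $\omega$ and $\sigma$, so that the following hold.

(1) The restriction of $\omega$ to $\overline{\Delta([\sigma])}^{I}$ is $\pi_\sigma^{\ast}\omega_I$
for a unique holomorphic $k$-form $\omega_I$ on $Y_I$, the same for all $\sigma$.
This form is a section of $\pi_I^{\ast}\E_{\la'}$, namely
\[
\omega_I=\pi_I^{\ast}\Phi_I(\omega).
\]

(2) The induced map $\pi_I^{\ast}\E_{\la'}\to{\rm Gr}^l_L\Omega^k_{Y_I}$ is injective.
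It is the pullback of an embedding
$\E_{\la'}\hookrightarrow\Omega^l_{X_I'}\otimes\pi_{I\ast}\Omega^{r(g-\alpha)}_{\pi_I}$.
\end{theorem}

As noted in \cite{Ma}, the case $r=\alpha=1$ goes back to Weissauer \cite{We2}.
The only earlier proof of the general case that we know is the one in \cite{Ma}.
There $\omega$ is treated as a section of Mumford's canonical extension \cite{Mu}.
The bundle and the boundary value of the section are descended along the toric fibers,
reduced to a subbundle by passing to a $0$-dimensional cusp, and descended again along the abelian fibers.
Restriction as a section is then compared with restriction as a differential form.
This yields a theory for modular forms of every weight.

For differential forms, all these steps can be replaced by one observation.
The Siegel operator is the limit of the pullbacks of $\omega$ by translations $Z\mapsto Z+itN$ as $t\to\infty$.
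If $N$ is taken in the interior of $\sigma$, \emph{the translations themselves converge} as maps $\D\to X^{\Sigma}$.
Their limit is a submersion $\varphi_\sigma$ onto the stratum $\Delta([\sigma])$, and so
\begin{equation}\label{eqn: intro}
\Phi_I(\omega)=\varphi_\sigma^{\ast}\omega
\end{equation}
as differential forms on $\D$ (Proposition \ref{prop: pullback}).
Thus no automorphic vector bundle has to be extended to the boundary.
The identity \eqref{eqn: intro} already gives Ma's criterion for the vanishing of $\Phi_I(\omega)$
(Corollary \ref{cor: cusp}).
For Theorem \ref{thm: main} it remains to see which differentials occur in $\Phi_I(\omega)$,
and this is a count of the factors of one monomial (Lemma \ref{lem: type}).

The other ingredients are known, and we include their short proofs.
Lemma \ref{lem: limit} and the irreducibility in Lemma \ref{lem: type}
belong to the classical theory of the Siegel operator \cite[\S 2]{We1}.
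The monomial, and its use to exclude the toric directions, come from \cite[\S\S 4.1--4.2]{Ma}.
Reaching a torus orbit as the limit of a one-parameter subgroup is standard in toric geometry \cite[\S 2.3]{Fu},
and the principle that boundary restrictions are constant terms is familiar from boundary cohomology (see, e.g., \cite{HZ}).

We fix coordinates in \S \ref{sec: prelim}, prove \eqref{eqn: intro} in \S \ref{sec: Siegel},
and prove Theorem \ref{thm: main} in \S \ref{sec: Leray}.
We take for granted the construction of $X^\Sigma$, the Koecher principle,
and Weissauer's theorem that $\omega$ has weight $\la$, which the statement presupposes.
The statement also presupposes the Freitag--Pommerening theorem.
This is recovered in \S \ref{ssec: extension}, so the proof need not rely on \cite{FP}.

Throughout the paper we write
\[
p=g-\alpha,\qquad h=g-r .
\]
The space of symmetric $n\times n$ matrices is denoted by $\Sym_n$.
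We regard $\Sym_r$ as a subspace of $\Sym_g$ by $S\mapsto\diag(0_h,S)$.

\section{Modular forms and boundary strata}\label{sec: prelim}

This section puts the objects of \S \ref{sec: intro} in matrix coordinates.
General references are \cite{vdG} for modular forms and \cite[Chapter III]{AMRT} for toroidal compactifications.
The notation for the boundary follows \cite{Ma}.
Until the end of \S \ref{sec: Siegel}, any $1\le r\le g$ is allowed.

\subsection{Differential forms as modular forms}\label{ssec: forms}

An element $\gamma=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ of $\Sp(2g,\R)$
acts on $\D\subset\Sym_g(\C)$ by $\gamma Z=(AZ+B)(CZ+D)^{-1}$.
If $V_\lambda$ is an irreducible representation of $\GL_g=\GL(g,\C)$ of highest weight $\lambda$,
the automorphic vector bundle $\E_\lambda$ is $\D\times V_\lambda$ with the action
$(Z,v)\mapsto(\gamma Z,(CZ+D)\cdot v)$.

Let $\Lambda^k\simeq\wedge^kS^2\C^g$ be the space of $k$-forms in the $dZ_{\mu\nu}$ with constant coefficients,
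on which $M\in\GL_g$ acts by the substitution $dZ\mapsto{}^tM\,dZ\,M$.
A holomorphic $k$-form $\eta$ on $\D$ is a holomorphic function $\D\to\Lambda^k$.
Since $d(\gamma Z)={}^t(CZ+D)^{-1}dZ\,(CZ+D)^{-1}$, we have
\begin{equation}\label{eqn: action}
(\gamma^{\ast}\eta)(Z)=(CZ+D)^{-1}\cdot\eta(\gamma Z).
\end{equation}

We also write $\omega$ for the pullback of $\omega$ to $\D$.
Weissauer's theorem \cite[\S 7]{We1} states that $\Lambda^k$ has exactly one irreducible subrepresentation $V$
of highest weight $\la$, and that every $\G$-invariant holomorphic $k$-form has values in $V$.
By the Koecher principle,
\begin{equation}\label{eqn: Fourier}
\omega(Z)=\sum_{T\ge0}a(T)\exp(2\pi i\tr(TZ)),\qquad a(T)\in V,
\end{equation}
where $T$ runs over the positive semidefinite elements of a lattice in $\Sym_g(\Q)$.
The series converges absolutely and locally uniformly.

\subsection{Siegel domain realization}\label{ssec: Siegel domain}

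After conjugating $\G$ in $\Sp(2g,\Q)$, we may assume that $I$ is spanned by the standard vectors $e_{h+1},\dots,e_g$.
Write
\[
Z=\begin{pmatrix}\tau&z\\ {}^tz&w\end{pmatrix},\qquad
(\tau,z)\in\VI:=\DI\times M_{h,r}(\C),\quad w\in\Sym_r(\C),
\]
where $\DI$ is the Siegel upper half space of genus $h$.
The \emph{Siegel operator} sends $\omega$ to the subseries $\Phi_I(\omega)$ of \eqref{eqn: Fourier}
over the $T$ of the form $\diag(T',0_r)$.
This is a $V$-valued function of $\tau$.

Let $\GId$ be the subgroup of $\G$ fixing $I$ pointwise.
Its elements have
\[
A=\begin{pmatrix}A'&0\\ \ast&1\end{pmatrix},\quad
B=\begin{pmatrix}B'&\ast\\ \ast&\ast\end{pmatrix},\quad
C=\begin{pmatrix}C'&0\\ 0&0\end{pmatrix},\quad
D=\begin{pmatrix}D'&\ast\\ 0&1\end{pmatrix}.
\]
Hence they send $\tau$ to $(A'\tau+B')(C'\tau+D')^{-1}$ and satisfy
\begin{equation}\label{eqn: block}
CZ+D=\begin{pmatrix}C'\tau+D'&\ast\\ 0&1\end{pmatrix},\qquad
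\gamma(Z+S)=\gamma Z+S
\end{equation}
for $S\in\Sym_r(\C)$.
So $\GId$ acts on $\VI\to\DI$, and the quotient is by definition $\pi_I\colon Y_I\to X_I'$.
The maps $\VI\to Y_I$ and $\DI\to X_I'$ are unramified because $\G$ is neat.

\subsection{Toroidal boundary strata}\label{ssec: strata}

Let $\UIZ$ be the lattice of those $S\in\Sym_r(\Q)$ with
$\left(\begin{smallmatrix}1&S\\ 0&1\end{smallmatrix}\right)\in\G$.
The fan at $I$ consists of regular cones of positive semidefinite matrices in $\Sym_r(\R)$.
Such a cone $\sigma$ is an \emph{$I$-cone} if it contains a positive definite matrix.
For an $I$-cone $\sigma$, choose a basis $N_1,\dots,N_m$ of $\UIZ$ such that $N_1,\dots,N_s$ generate $\sigma$.
Put $w=\sum_jw_jN_j$ and $q_j=\exp(2\pi iw_j)$.
The coordinates $(\tau,z,q_1,\dots,q_m)$ give an open embedding
\[
\D/\UIZ\hookrightarrow\VI\times\C^s\times(\C^{\ast})^{m-s}.
\]
The interior $\mathcal{X}_\sigma$ of the closure of the image contains the locus
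$\Delta_\sigma=\{q_1=\dots=q_s=0\}$.

By the construction of $X^\Sigma$, the projection $\D/\UIZ\to X$ extends to a holomorphic map
\[
\psi\colon\mathcal{X}_\sigma\to X^\Sigma ,
\]
which is a local isomorphism at the points of $\Delta_\sigma$.
It makes $\Delta_\sigma$ an unramified cover of the stratum $\Delta([\sigma])$,
and $\pi_\sigma\colon\Delta([\sigma])\to Y_I$ is the map induced by the projection $\Delta_\sigma\to\VI$.
These strata cover $\pi^{-1}(X_I)$.
The irreducible components $\overline{\Delta([\sigma])}^{I}$ are
the closures in $\pi^{-1}(X_I)$ of the strata of the minimal $I$-cones.

\section{Siegel operator as a pullback}\label{sec: Siegel}

In this section we prove \eqref{eqn: intro}.
The values of $\Phi_I(\omega)$ lie in $\Lambda^k$, so
\[
\omega_\infty(Z):=\Phi_I(\omega)(\tau)
\]
is a holomorphic $k$-form on $\D$.
This is the meaning of the left side of \eqref{eqn: intro}.

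\subsection{Limit of forms}\label{ssec: limit forms}

Let $U\subset\GL_g$ be the group of matrices
$\left(\begin{smallmatrix}1_h&x\\ 0&1_r\end{smallmatrix}\right)$ with $x\in M_{h,r}(\C)$,
and let $V^U$ be the space of $U$-invariant vectors in $V$.

\begin{lemma}\label{lem: limit}
If $N\in\Sym_r(\R)$ is positive definite,
then $\omega(Z+itN)$ tends to $\omega_\infty(Z)$ locally uniformly as $t\to+\infty$.
The form $\omega_\infty$ is $\GId$-invariant and has values in $V^U$.
\end{lemma}

\begin{proof}
The translation multiplies the $T$-th term of \eqref{eqn: Fourier} by $\exp(-2\pi t\tr(TN))$.
We have $\tr(TN)\ge0$, with equality exactly when the lower right block of $T$ vanishes.
As $T\ge0$, this means $T=\diag(T',0_r)$.
Dominated convergence gives the first assertion.

The translations commute with $\GId$ by \eqref{eqn: block}, so the limit is $\GId$-invariant.
For $u\in U$ with $x$ in a suitable finite-index subgroup of $M_{h,r}(\Z)$,
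the matrix $\diag({}^tu^{-1},u)$ belongs to $\GId$.
It fixes $\tau$, so $u$ fixes the values of $\omega_\infty$ by \eqref{eqn: action}.
Such $u$ are Zariski dense in $U$.
\end{proof}

\subsection{Limit of maps}\label{ssec: limit maps}

For an $I$-cone $\sigma$ we define
\[
\varphi_\sigma\colon\D\to\Delta([\sigma]),\qquad
Z\mapsto\psi(\tau,z,0,\dots,0,q_{s+1},\dots,q_m).
\]
This is a submersion, and $\pi_\sigma\circ\varphi_\sigma$ is the natural projection $\D\to Y_I$.
The matrix $N=N_1+\dots+N_s$ is positive definite because $\sigma$ is an $I$-cone.
In particular $\varphi_\sigma$ is surjective:
any $Z\in\Sym_g(\C)$ with $\tau\in\DI$ is moved into $\D$ by adding $itN$ with $t$ large,
and this does not change $\tau,z,q_{s+1},\dots,q_m$.

We now regard $\omega$ as a holomorphic form on $X^\Sigma$ (by \cite{FP}, or by \S \ref{ssec: extension}).

\begin{proposition}\label{prop: pullback}
We have $\omega_\infty=\varphi_\sigma^{\ast}\omega$ for every $I$-cone $\sigma$.
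\end{proposition}

\begin{proof}
For $\varepsilon\in\C$ with $|\varepsilon|<1$, consider the map
\[
f_\varepsilon\colon\D\to X^\Sigma,\qquad
Z\mapsto\psi(\tau,z,\varepsilon q_1,\dots,\varepsilon q_s,q_{s+1},\dots,q_m).
\]
The argument of $\psi$ is the class of $Z+\zeta N\in\D$ if $\varepsilon=\exp(2\pi i\zeta)$,
and lies in $\Delta_\sigma$ if $\varepsilon=0$.
So $f_\varepsilon(Z)$ is defined and holomorphic in $(Z,\varepsilon)$,
and $f_\varepsilon^{\ast}\omega$ depends continuously on $\varepsilon$.
For $\varepsilon=\exp(-2\pi t)$ we have $(f_\varepsilon^{\ast}\omega)(Z)=\omega(Z+itN)$, while $f_0=\varphi_\sigma$.
Now let $t\to+\infty$ and apply Lemma \ref{lem: limit}.
\end{proof}

Pullback of forms by a surjective submersion is injective.
Hence we recover the following criterion.

\begin{corollary}[{cf.~\cite[\S 4.5]{Ma}}]\label{cor: cusp}
The restriction of $\omega$ to any given irreducible component of $\pi^{-1}(X_I)$ is zero
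exactly when $\Phi_I(\omega)=0$.
\end{corollary}

\section{Holomorphic Leray filtration}\label{sec: Leray}

In this section we determine which differentials occur in $V^U$ and deduce Theorem \ref{thm: main}.
In \S \ref{ssec: type} and \S \ref{ssec: proof} we assume $r\le\alpha$, that is, $p\le h$.

\subsection{The highest weight monomial}\label{ssec: type}

Let $\Lambda^{l,rp}\subset\Lambda^k$ be the span of the monomials
with $l=k-rp$ factors from $d\tau$, $rp$ factors from $dz$, and none from $dw$.
It is stable under the block diagonal subgroup $G=\GL_h\times\GL_r$ of $\GL_g$.
So is $V^U$, because $G$ normalizes $U$.

\begin{lemma}\label{lem: type}
We have $V^U\subset\Lambda^{l,rp}$.
As a representation of $\GL_h$, the space $V^U$ is irreducible of highest weight $\la'$.
\end{lemma}

\begin{proof}
The monomials form a weight basis of $\Lambda^k$,
and the $\mu$-th entry of the weight counts the occurrences of the index $\mu$.
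This entry is $g+1$ only if all of $dZ_{\mu1},\dots,dZ_{\mu g}$ are factors.
There are exactly $k$ pairs $\mu\le\nu$ with $\mu\le p$.
Hence, up to a scalar, the only vector of weight $\la$ is
\[
v=\bigwedge_{\mu\le p,\ \mu\le\nu\le g}dZ_{\mu\nu},
\]
and this must be the highest weight vector of $V$.
Since $p\le h$, it has no factor from $dw$ and $rp$ factors from $dz$.
So $v\in\Lambda^{l,rp}$.

A highest weight vector for $G$ in $V^U$ is fixed by all upper unitriangular matrices in $\GL_g$,
and is therefore a multiple of $v$.
By complete reducibility, $V^U$ is an irreducible representation of $G$, generated by $v$.
This gives the inclusion.
The last $r$ entries of $\la$ equal $p$ and the first $h$ entries form $\la'$.
So $\GL_r$ acts on $V^U$ by $\det^p$, and the second assertion follows.
\end{proof}

Thus $\DI\times V^U$ is the automorphic vector bundle $\E_{\la'}$.
This is the identification by which $\Phi_I(\omega)$ is a modular form of weight $\la'$.

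\subsection{Proof of Theorem \ref{thm: main}}\label{ssec: proof}

By Lemma \ref{lem: type}, the elements of $V^U$ involve only $d\tau$ and $dz$.
Reading them as forms on $\VI$ gives an embedding
$V^U\otimes\mathcal{O}_{\VI}\hookrightarrow\Omega^k_{\VI}$.
For $\gamma\in\GId$, the matrix $CZ+D$ acts on $V^U$ as $C'\tau+D'\in\GL_h$ does, by \eqref{eqn: block}.
In view of \eqref{eqn: action}, the embedding is $\GId$-equivariant
when its source is regarded as the pullback of $\E_{\la'}$.
On the quotient $Y_I$ it becomes an embedding
\begin{equation}\label{eqn: embedding}
\pi_I^{\ast}\E_{\la'}\hookrightarrow\Omega^k_{Y_I},
\end{equation}
which involves neither $\omega$ nor $\sigma$.

By Lemma \ref{lem: limit}, $\Phi_I(\omega)$ is a section of $\E_{\la'}$ over $X_I'$.
Let $\eta$ be the image of $\pi_I^{\ast}\Phi_I(\omega)$ under \eqref{eqn: embedding}.
By definition, the pullback of $\eta$ to $\D$ is $\omega_\infty$.
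So Proposition \ref{prop: pullback} reads
\[
\varphi_\sigma^{\ast}(\pi_\sigma^{\ast}\eta)=\varphi_\sigma^{\ast}\omega .
\]
As $\varphi_\sigma$ is a surjective submersion, $\omega$ restricts to $\pi_\sigma^{\ast}\eta$ on $\Delta([\sigma])$,
and by continuity on $\overline{\Delta([\sigma])}^{I}$.
This property determines $\eta$, since $\pi_\sigma$ is also a surjective submersion.
Thus (1) holds with $\omega_I=\eta$.

In the local coordinates $(\tau,z)$, the bundle $L^j\Omega^k_{Y_I}$ is spanned by
the monomials with at least $j$ factors from $d\tau$.
Those with exactly $l$ such factors give a frame of
${\rm Gr}^l_L\Omega^k_{Y_I}=\pi_I^{\ast}\Omega^l_{X_I'}\otimes\Omega^{rp}_{\pi_I}$.
By Lemma \ref{lem: type}, the image of \eqref{eqn: embedding} therefore lies in $L^l\Omega^k_{Y_I}$
and injects into ${\rm Gr}^l_L\Omega^k_{Y_I}$ at every point.
Since $\pi_I$ is a smooth family of compact complex tori, we have
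$\Omega^{rp}_{\pi_I}=\pi_I^{\ast}\pi_{I\ast}\Omega^{rp}_{\pi_I}$ and
$\pi_{I\ast}\mathcal{O}_{Y_I}=\mathcal{O}_{X_I'}$.
By the first equality, our injection takes the form
\[
\pi_I^{\ast}\E_{\la'}\to\pi_I^{\ast}(\Omega^l_{X_I'}\otimes\pi_{I\ast}\Omega^{rp}_{\pi_I}).
\]
By the second, it is the pullback of a homomorphism on $X_I'$, again injective at every point.
This proves (2) and completes the proof of Theorem \ref{thm: main}. \qed

\subsection{The extension theorem}\label{ssec: extension}

Ma observed that the Freitag--Pommerening theorem follows from
the absence of $dw$ in the boundary values of $\omega$ \cite[\S 4.4]{Ma}.
For completeness we give this deduction in our setting.
It uses only Lemmas \ref{lem: limit} and \ref{lem: type}, whose proofs do not involve $X^\Sigma$.

\begin{proposition}[Freitag--Pommerening \cite{FP}]
The form $\omega$ is holomorphic on $X^\Sigma$.
\end{proposition}

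\begin{proof}
By Hartogs' theorem it suffices to treat the strata of codimension $1$.
So let $I$ have any dimension $1\le r\le g$, and let $\sigma$ be an $I$-cone with $s=1$.
Denote by $\iota_S$ the contraction with the constant vector field $S\in\Sym_r(\C)$.
Then
\[
\omega=\beta+\frac{dq_1}{2\pi iq_1}\wedge\iota_{N_1}\omega ,
\]
where $\beta$ and $\iota_{N_1}\omega$ involve only $d\tau,dz,dw_2,\dots,dw_m$.
These differentials are holomorphic on $\mathcal{X}_\sigma$.
By Lemma \ref{lem: limit} with $N=N_1$, the coefficients are locally bounded near $q_1=0$.
So they extend holomorphically, and their values on $q_1=0$ are the corresponding coefficients of $\omega_\infty$.
It is thus enough to show $\iota_{N_1}\omega_\infty=0$.

By linearity we may replace $N_1$ with $y\,{}^ty$, where $0\ne y\in I=\Q^r$.
After a change of basis of $I$ we have $y=e_g$,
and the claim is that no Fourier coefficient of $\Phi_I(\omega)$ involves $dZ_{gg}$.
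Each of them is also a Fourier coefficient of $\Phi_J(\omega)$ for $J=\Q e_g$.
Since $\dim J=1\le\alpha$, the claim follows from Lemmas \ref{lem: limit} and \ref{lem: type} applied to $J$.
\end{proof}

\end{document}
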